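# Broadcast Strategies for Colocated Users: The Expected Capacity of the Rayleigh MIMO Channel Below an SNR Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract**

A transmitter with $t$ antennas and no channel state information sends over a Rayleigh block fading channel to $r$ colocated users who pool their observations. The largest average throughput, called the expected capacity, is known when $t=1$ or $r=1$. Otherwise the fading states form a non-degraded broadcast channel, and the problem has remained open. We solve it for all $t$ and $r$ on an interval of signal-to-noise ratios (SNRs) $0<P\le P_0(t,r)$. The expected capacity there equals the value of an explicit concave program over functions of the channel eigenvalues. The converse holds at every SNR, for all codes and any number of cooperation sessions. Achievability uses Gaussian layers that are superimposed along a partial order and carry slightly different beamformers. The partial order is necessary: if $t,r\ge2$, every scheme with degraded message sets, Gaussian or not, falls strictly short. For fixed $t$, we also give the expected capacity in closed form to within $O(1/r)$, uniformly over all SNRs.

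## I. Introduction

A slowly fading channel whose state is unknown to the transmitter can be treated as a broadcast channel with one virtual receiver per state [2]. The transmitter sends many layers, and the receiver decodes those that its state supports. The best average rate is the expected capacity [5]. If the layers must be recovered in a fixed order, one obtains variable-to-fixed coding [6]. For a scalar channel the virtual receivers are degraded, and Shamai and Steiner [3] found the optimal layering.

Steiner, Sanderovich and Shamai [1] applied this approach to a single-antenna transmitter and two colocated users. They showed numerically that multi-session amplify-forward and Wyner-Ziv cooperation come close to the expected capacity under joint decoding. That benchmark could be computed because one transmit antenna gives one effective fading gain. With two transmit antennas the benchmark itself is unknown.

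The multiple-input multiple-output (MIMO) problem was posed in [3], which proposed layering guided by majorization and evaluated suboptimal approximations. Further achievable schemes appear in [4]. Zamani and Khandani [7] optimized layered Gaussian codes for one receive antenna, and carried the result over to MIMO channels as a low-SNR approximation. Parallel channels are treated in special cases in [8], [9]. The survey [10] describes the obstacle: there is no natural order on the states, and the associated broadcast problem is open. We know of no earlier exact result for a Rayleigh channel with $t,r\ge2$ at any positive SNR.

Here we bound the decoded rate separately at each state, using only the mutual information of the code and its gradient. This removes the choice of a decoding order from the converse. We then optimize the bound and build a code that meets it.

Several tools are borrowed. The entropy power step goes back to Stam and Bergmans [11], [12]. Superposition along a partial order appears in [3] and is developed in general in [13]. We also use the partial Legendre transform for free boundaries [16], elliptic regularization [17], and plane-wave decompositions [18].

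Section II states the results and Section III gives the model. Section IV contains bounds valid at every SNR. Section V optimizes the upper bound and Section VI achieves it. Section VII treats ordered and single-layer codes, and Section VIII concludes. The longer proofs are in the appendices.

## II. Main Contributions

Put $m=\min(t,r)$, $d=rt$ and $\varepsilon=P/t$. Let $s=(s_1,\dots,s_m)$ be the squared singular values of the channel matrix. Define

$$U(P)=\sup_\varphi\ \mathbb E\Big[\varphi(s)+\sum_{i=1}^m\log\big(1-s_i\,\partial_i\varphi(s)\big)\Big].\tag{1}$$

The supremum is over symmetric, Lipschitz, nondecreasing functions on $\mathbb R_+^m$ with $0\le\varphi(s)\le\sum_i\log(1+\varepsilon s_i)$. The logarithm of a nonpositive number is $-\infty$. This is a concave program.

Let $C(P)$ be the expected capacity, and let $C_{\rm ord}(P)$ be its restriction to degraded message sets. Both are defined in Section III. The case $t=1$ is classical.

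**Theorem 2.1:** *Let $t\ge2$ and $r\ge1$.*

1. *For every $P$, $C(P)\le U(P)$. For fixed $m$, $U(P)-C_{\rm ord}(P)=O(1/d)$ uniformly in $P$.*
2. *There is $P_0=P_0(t,r)>0$ such that*
$$C(P)=U(P)\qquad\text{for all }0<P\le P_0 .$$
3. *If $m\ge2$, then $C_{\rm ord}(P)<C(P)$ on the same interval.*

Part 2 is the main result. It is an identity at each SNR in the interval. The proof does not give a numerical value for $P_0$.

## III. Channel Model

Over a block of $n$ channel uses,

$$Y=HX+Z,\qquad X\in\mathbb C^{t\times n},\qquad \mathbb E\|X\|^2\le nP .$$

The entries of $H\in\mathbb C^{r\times t}$ and of $Z$ are independent $\mathcal{CN}(0,1)$. The decoder knows $(H,Y)$. Under any cooperation protocol the destination sees a randomized function of $(H,Y)$, so our upper bounds apply to every such protocol. Rates are in nats.

The encoder maps a string $W$ of independent uniform bits to $X$. In state $H$ the decoder estimates the bits in a set $\mathcal D(H)$. Let $R_n(H)=|\mathcal D(H)|\log 2/n$, and let $e_n(H)$ be the block error probability. A sequence of codes is reliable if $\mathbb E e_n\to0$, and its throughput is $\limsup\mathbb E[(1-e_n)R_n]$. The supremum of these throughputs is $C(P)$. Requiring each $\mathcal D(H)$ to be a prefix gives $C_{\rm ord}(P)$.

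Write

$$S=H^*H,\qquad T=\operatorname{tr}S,\qquad\rho=S/T,\qquad q=\operatorname{tr}\rho^2 .$$

The variable $T$ is independent of $H/\sqrt T$. It has density $p(T)=T^{d-1}e^{-T}/(d-1)!$ and tail $\bar F$. The ratio

$$\frac{\bar F(T)}{Tp(T)}=\sum_{i=1}^d\frac{(d-1)!}{(d-i)!\,T^i}$$

decreases from $\infty$ to $0$ and is at most $1$ at $T=d$. Let $\tau\le d$ be the point where it equals $1$, and set

$$\beta=d+1-\tau\ge1,\qquad w(\rho)=\tau^2q/\beta .$$

We will often use

$$(Tp-\bar F)'=(d+1-T)\,p.\tag{2}$$

We need three standard facts. Let $W'$ be any part of the message, and put $\mathcal N(Y|W')=(\pi e)^{-1}e^{h(Y|W')/(nr)}$. Let $Z_\eta$ be independent noise with i.i.d. $\mathcal{CN}(0,\eta\Lambda)$ columns, where $\Lambda\succ0$.

- *Entropy power inequality* [11], [12]: $\mathcal N(Y+Z_\eta|W')\ge\mathcal N(Y|W')+\eta(\det\Lambda)^{1/r}$.
- *Costa's inequality* [14]: $\mathcal N(Y+Z_\eta|W')$ is concave in $\eta$. The conditional form follows because geometric means of positive concave functions are concave.
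- *I-MMSE relation* [15]: for fixed $H$, the derivative in $\lambda$ of $I(X;\sqrt\lambda HX+Z|W')$ is the minimum mean-square error of $HX$ given that output and $W'$.

## IV. Upper and Lower Bounds

### A. A converse at each fading state

For a Lipschitz function $J$ of $S$, also regarded as a function of $H$, define the Hermitian $r\times r$ matrix $\mathcal M_J(H)$ almost everywhere by

$$\operatorname{tr}(B\mathcal M_J)=\frac{d}{d\eta}J\big(H+\tfrac\eta2BH\big)\Big|_{\eta=0},\qquad B=B^* .$$

If $J$ has gradient $M$ with respect to $S$, then $\mathcal M_J=HMH^*$. Call $J$ *admissible* if $J(0)=0$, $\mathcal M_J\succeq0$, and $J\le\log\det(I+QS)$ for some $Q\succeq0$ with $\operatorname{tr}Q\le P$. Put

$$\mathcal F(J)=\mathbb E\big[J+\log\det(I-\mathcal M_J)\big],$$

where the integrand is $-\infty$ unless $\mathcal M_J\prec I$. For $J=\varphi(s)$, the eigenvalues of $\mathcal M_J$ are the numbers $s_i\partial_i\varphi$ and zeros. So every $\varphi$ in (1) is admissible, and $\mathcal F$ is the objective in (1).

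*Proposition 4.1:* Every reliable sequence of codes has a subsequence along which $e_n\to0$ almost everywhere, $J_n(H)=I(X;HX+Z)/n$ converges locally uniformly to an admissible $J$, and

$$\limsup_nR_n(H)\le J(H)+\log\det\big(I-\mathcal M_J(H)\big)\quad\text{almost everywhere.}\tag{3}$$

*Proof:* The function $J_n$ depends only on $S$. Adding an independent observation shows that $0\le J_n(S+\Delta)-J_n(S)\le P\|\Delta\|$ for $\Delta\succeq0$. Hence the $J_n$ are nondecreasing and uniformly Lipschitz. Also $J_n\le\log\det(I+Q_nS)$, where $Q_n$ is the average input covariance. Compactness gives the subsequence.

Fix $H$ at which $J$ is differentiable and $e_n\to0$, and let $R=\limsup R_n(H)$. Fano's inequality gives

$$(1-e_n)R_n\le J_n+1/n\le PT+1 .\tag{4}$$

It also gives $h(Y|W_{\mathcal D})=h(Y)-nR_n+o(n)$.

Write $Y=Y^-+Z_\eta$, where $Y^-$ has noise covariance $I-\eta\Lambda$. Since $h(Y^-|W_{\mathcal D})\ge h(Y^-)-nR_n$, the entropy power inequality yields, in the limit,

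$$\eta(\det\Lambda)^{1/r}e^{R/r}\le e^{J(H)/r}-\det(I-\eta\Lambda)^{1/r}e^{J((I-\eta\Lambda)^{-1/2}H)/r}.$$

Divide by $\eta$ and let $\eta\downarrow0$:

$$(\det\Lambda)^{1/r}e^{R/r}\le e^{J/r}\,\tfrac1r\operatorname{tr}\big(\Lambda(I-\mathcal M_J)\big).$$

This holds for all $\Lambda\succ0$, which forces $I-\mathcal M_J\succ0$. Taking $\Lambda=(I-\mathcal M_J)^{-1}$ gives (3). ∎

Apply the proposition to a subsequence that attains the throughput. By (3), (4) and Fatou's lemma, the throughput is at most $\mathcal F(J)$.

The functional $\mathcal F$ is concave and invariant under unitary conjugation of $S$. Averaging $J$ over conjugations therefore does not decrease it. By concavity of $\log\det$, the average is at most $\log\det(I+\varepsilon S)$, so it is feasible in (1). Thus $C(P)\le U(P)$.

### B. Closed-form bounds

Let $T_0<\tau$ solve $\bar F/(Tp)=1+\varepsilon T/m$. Define

$$\psi(T)=(d+1)\log\min(T,\tau)-\min(T,\tau),\qquad R_1(T)=m\,[\psi(T)-\psi(T_0)]^+ .$$

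Let $\zeta\le1$ be the ratio of the harmonic mean of $s_1,\dots,s_m$ to their arithmetic mean.

*Proposition 4.2:* For every $P$,

$$\mathbb E R_1(\zeta T)\le C_{\rm ord}\le C\le U\le\mathbb E R_1(T).$$

The outer terms coincide if $m=1$. For fixed $m$ they differ by $O(1/d)$, uniformly in $P$.

*Proof:* See Appendix A.

This proves part 1 of Theorem 2.1. For $t=1$ and $r=2$, $\mathbb ER_1(T)$ is the joint decoding bound of [1, eq. (7)].

## V. The Optimal Mutual Information Function

From now on $t\ge2$ and $r$ are fixed, $N$ is a sufficiently large fixed integer, and $\varepsilon$ is small. Implied constants depend only on $t,r,N$.

Let $\mathcal A$ be the affine space of Hermitian matrices of trace one. Its dimension is $D=t^2-1$. Let $\Omega\subset\mathcal A$ be the Frobenius ball of radius $3$ about $I/t$. It contains every $\rho\succeq0$ in $\mathcal A$.

Put $y(S)=\varepsilon^{-1}\log\det(I+\varepsilon S)$. We seek the maximizer in the form

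$$J_*(S)=\min_{0\le k\le1}\big[\varepsilon k\,y(S)+\varepsilon(1-k)c+\varepsilon^2f(k,\rho)\big],\tag{5}$$

where $f(0,\cdot)=f(1,\cdot)=0$ and $f_{kk}>0$. Along each ray $S=T\rho$ the minimizing $k$ decreases from $1$ to $0$. This gives three regions:

- a *lower region*, where $k=1$ and $J_*=\log\det(I+\varepsilon S)$;
- a *strip*, where $y=c-\varepsilon f_k(k,\rho)$ and $(k,\rho)$ serve as coordinates;
- an *upper region* $T\ge T_+(\rho)$, where $k=0$ and $J_*=\varepsilon c$.

The gradient

$$M=\nabla J_*=\varepsilon k(I+\varepsilon S)^{-1}+\varepsilon^2\nabla_Sf\tag{6}$$

is Lipschitz. Write $\mathcal M_*=HMH^*$. For $T\le T_+$ define the vector field

$$V(H)=\tfrac12(I-\mathcal M_*)^{-1}H=\tfrac12H(I-MS)^{-1}.$$

With $\gamma$ the density of $H$, put $\operatorname{div}_\gamma V=\gamma^{-1}\operatorname{div}(\gamma V)$.

*Proposition 5.1:* There are $c=\tau+O(\varepsilon)$ and a function $f$ as above, invariant under unitary conjugation, such that

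$$f=-\tfrac12k(1-k)w+O(\varepsilon)\quad\text{in }C^N([0,1]\times\Omega),\tag{7}$$

$$1+\operatorname{div}_\gamma V=0\quad\text{in the strip},\tag{8}$$

$$\mathbb E\big[T_+p(T_+)-\bar F(T_+)\big]=0.\tag{9}$$

*Proof:* See Appendix B.

*Proposition 5.2:* Every admissible $J$ satisfies $\mathcal F(J)\le\mathcal F(J_*)$. Equality forces $J(H)=J_*(H)$ for all $H$.

*Proof:* We first extend $V$ continuously to the upper region. The extension will satisfy (8) and have the form $V=\frac12\Lambda H$, with $\Lambda$ Hermitian and $\Lambda\preceq I$.

Write $H=\sqrt T\hat H$, with $\hat H$ on the unit sphere. The function $\mu(\hat H)=T_+p(T_+)-\bar F(T_+)$ is $O(\varepsilon)$ in $C^{N-1}$, and it has mean zero by (9). Solve $\Delta u=\mu$ on the sphere, with $u$ of mean zero. Then $\|u\|_{C^3}=O(\varepsilon)$.

The function $u$ depends only on the singular values of $\hat H$ and is even in each of them. Its derivative in a singular value is therefore $O(\varepsilon)$ times that value. Hence $\nabla u=B\hat H$ almost everywhere, with $B$ Hermitian and $\|B\|=O(\varepsilon)$.

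Let $\chi(T)$ be smooth, equal to $1$ for $T\le\tau+\frac12$ and to $0$ for $T\ge\tau+1$. Define $V$ in the upper region by the velocities

$$p(T)\,\dot T=\bar F(T)+\chi(T)\mu,\qquad p(T)\,\dot{\hat H}=-\chi'(T)\nabla u .$$

The divergence of this flux is $-p+\chi'\mu-\chi'\mu=-p$, so (8) holds. At $T_+$ we have $\dot T=T$ and $\dot{\hat H}=0$, which matches $V=H/2$. Moreover,

$$\Lambda=\frac{\bar F+\chi\mu}{Tp}\,I-\frac{2\chi'}{p}B .$$

For $T_+\le T\le\tau+\frac12$, (2) gives $\Lambda\preceq I$. For larger $T$, the ratio $\bar F/(Tp)$ is at most a constant below $1$, and the other terms are $O(\varepsilon)$. So $\Lambda\preceq I$ there too.

Now use concavity of $\log\det$. In the upper region also use $\mathcal M_*=0\preceq\mathcal M_J$ and $\Lambda\preceq I$. Integration by parts gives

$$\mathcal F(J)-\mathcal F(J_*)\le\mathbb E\big[(J-J_*)-V\cdot\nabla(J-J_*)\big]=\mathbb E\big[\nu\,(J-J_*)\big],$$

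where $\nu=1+\operatorname{div}_\gamma V$.

The function $\nu$ vanishes outside the lower region. Inside it, $V=\frac12H(I+\varepsilon S)$, so $\nu=d+1-T+O(\varepsilon)>0$. Since $\nu$ is invariant under conjugation,

$$\mathbb E[\nu J]\le\mathbb E[\nu\log\det(I+QS)]\le\mathbb E[\nu\log\det(I+\varepsilon S)]=\mathbb E[\nu J_*].$$

This proves the inequality. If equality holds, strict concavity gives $\mathcal M_J=\mathcal M_*$ almost everywhere. Taking traces shows that the radial derivatives agree, so $J=J_*$. ∎

## VI. Partially Ordered Layering

### A. Finite schemes

A *finite scheme* consists of layers $j$ with rates $R_j\ge0$ and covariances $B_j\succeq0$, where $\sum_jB_j=\varepsilon I$, together with a family $\mathcal L$ of sets of layers. The family contains the empty and full sets and is closed under union and intersection. For $\mathcal D\in\mathcal L$ put

$$R(\mathcal D)=\sum_{j\in\mathcal D}R_j,\qquad K(\mathcal D)=\sum_{j\notin\mathcal D}B_j .$$

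Thus $K$ is the residual interference covariance.

*Proposition 6.1:* Let $\mathcal D(H)$ be an inclusion-minimal minimizer over $\mathcal L$ of $R(\mathcal D)+\log\det(I+K(\mathcal D)S)$. Then $C(P)\ge\mathbb ER(\mathcal D(H))$.

*Proof:* Let $\mathcal D_j$ be the smallest member of $\mathcal L$ containing $j$. For each $j$ and each value of the messages in $\mathcal D_j$, draw an independent codeword with i.i.d. $\mathcal{CN}(0,B_j)$ symbols. Transmit the sum of the selected codewords. The receiver decodes $\mathcal D=\mathcal D(H)$ by joint typicality and treats the other layers as noise.

Given a wrong message tuple on $\mathcal D$, let $\mathcal D'\subsetneq\mathcal D$ be the largest member of $\mathcal L$ on which it is correct. Its codewords for $j\in\mathcal D\setminus\mathcal D'$ are independent of the transmitted ones. There are at most $e^{n(R(\mathcal D)-R(\mathcal D'))}$ tuples with this $\mathcal D'$. The probability that a given one is typical has exponent

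$$\log\det(I+K(\mathcal D')S)-\log\det(I+K(\mathcal D)S)>R(\mathcal D)-R(\mathcal D'),$$

where strictness follows from minimality.

The ensemble error probability therefore tends to zero for each $H$, and hence on average. To meet the power constraint, scale the covariances by a factor tending slowly to $1$ and replace words of excess power by zero. ∎

### B. Choosing the beamformers

A code meeting the converse should have residual covariance, effective gain and decoded rate

$$K_*=(I-MS)^{-1}M,\qquad\Gamma_*=S(I+K_*S)^{-1},\qquad R_*=J_*-\log\det(I+K_*S).$$

Note that $I+K_*S=(I-MS)^{-1}$, so $\mathbb ER_*=\mathcal F(J_*)$.

In the strip, $S$ and $\Gamma_*$ both equal $\tau\rho+O(\varepsilon)$. Expanding (5)–(7) and using $\operatorname{tr}(S\nabla_Sf)=0$ gives

$$K_*=\varepsilon kI-\varepsilon^2k(1-k)S+\varepsilon^2\nabla_Sf+O(\varepsilon^3),\tag{10}$$

$$R_*=\varepsilon(1-k)c+\tfrac12\varepsilon^2k(1-k)(\beta-1)w+O(\varepsilon^3).\tag{11}$$

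These estimates hold in $C^{N-2}([0,1]\times\Omega)$. At $k=0$ and $k=1$, the pair $(R_*,K_*)$ equals $(\varepsilon c,0)$ and $(0,\varepsilon I)$ exactly.

Let $\delta=\sqrt\varepsilon$. Index beams by $v=(\omega,z)$, where $\omega$ is a traceless Hermitian matrix of unit Frobenius norm and $|z|\le\tau+1$. Let $dv=d\omega\,dz$, with $d\omega$ the uniform probability measure. Put

$$B_v=I+\delta\omega\succ0,\qquad\xi_v=\tau+\delta z>0 .$$

*Proposition 6.2:* There are functions

$$G_k(\Gamma)=R_0(k)+\operatorname{tr}(K_0(k)\Gamma)+\int\sigma(k,v)\min\{\xi_v,\operatorname{tr}(B_v\Gamma)\}\,dv\tag{12}$$

with the following properties.

(a) $\sigma$ is nonnegative and vanishes at $k=0,1$. Both $\sigma$ and $\partial_k\sigma$ are continuous and $O(\varepsilon^{3/2})$.

(b) $R_0-\varepsilon(1-k)c$ and $K_0-\varepsilon kI$ vanish at $k=0,1$ and are $O(\varepsilon^{3/2})$ in $C^1$.

(c) At each strip point $(k,\rho)$ with $\rho\succeq0$, $G_k(\Gamma_*)=R_*+\operatorname{tr}(K_*\Gamma_*)$ and $\nabla G_k(\Gamma_*)=K_*$.

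*Proof:* See Appendix C.

### C. The scheme

Let $\lambda=\sup|\partial_k\sigma|$. The scheme has a *main chain* of layers indexed by $[0,1]$. For each $v$ it also has a *side chain* indexed by $[0,\lambda]$, with covariance $B_v$ and rate $\xi_v$ per unit length.

A decoding state consists of a position $k$ on the main chain and positions $\ell_v$ on the side chains, subject to

$$\lambda k\le\ell_v\le\lambda k+\sigma(k,v).\tag{13}$$

The layers above these positions are decoded. The main chain has covariance $K_{\rm m}(k)$ below $k$ and rate $R_{\rm m}(k)$ above $k$, where

$$K_{\rm m}=K_0-\lambda k\int B_v\,dv,\qquad R_{\rm m}=R_0-\int(\lambda-\lambda k-\sigma)\,\xi_v\,dv .$$

By (a) and (b), $K_{\rm m}(0)=0$, $R_{\rm m}(1)=0$, $K_{\rm m}'\succ0$ and $R_{\rm m}'<0$. So this is a valid allocation. A state has

$$R=R_{\rm m}(k)+\int(\lambda-\ell_v)\xi_v\,dv,\qquad K=K_{\rm m}(k)+\int\ell_vB_v\,dv .$$

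Let $\mathcal K$ be the compact set of these pairs $(R,K)$. The states $k=0$ and $k=1$ give $(\varepsilon c,0)$ and $(0,\varepsilon I)$. For fixed $k$, the minimum of $R+\operatorname{tr}(K\Gamma)$ under (13) is $G_k(\Gamma)$.

Both endpoints in (13) are nondecreasing in $k$. Hence the states are closed under coordinatewise minimum and maximum. Replace the integrals by Riemann sums. Restrict $k$ to a fine finite grid containing $0$ and $1$. Restrict each $\ell_v$ to a fine finite grid containing the resulting endpoints in (13). Taking the grid intervals as layers gives a finite scheme. As the meshes shrink, its set of pairs $(R,K)$ converges to $\mathcal K$ in Hausdorff distance.

*Proposition 6.3:* For every $S\succeq0$,

$$\min_{(R,K)\in\mathcal K}\big[R+\log\det(I+KS)\big]=J_*(S).\tag{14}$$

*Proof:* Fix $\rho\succeq0$, and let $S=T\rho$ with $T\le2\tau$. Let $\Psi(k,T)$ be the minimum in (14) over states with a given $k$.

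Since $\log\det$ is concave, a minimizer also minimizes its own linearization. It therefore satisfies

$$K=\nabla G_k(\Gamma),\qquad\Gamma=S(I+KS)^{-1},\qquad R=G_k(\Gamma)-\operatorname{tr}(K\Gamma).\tag{15}$$

By (12), $\nabla G_k$ has Lipschitz constant $O(\varepsilon^{3/2}/\delta)=O(\varepsilon)$, and $\partial_k\nabla G_k=\varepsilon I+O(\varepsilon^{3/2})$. So the equation for $K$ in (15) is a contraction. Its solution is unique, and its difference quotients in $k$ are $\varepsilon I+O(\varepsilon^{3/2})$. It follows that

$$\partial_T\Psi(k,T)=\operatorname{tr}\big(\rho(I+KS)^{-1}K\big)$$

is increasing in $k$.

Let $k(T)$ be the minimizer in (5), which is nonincreasing in $T$. In the strip, (c) shows that $(R_*,K_*)$ solves (15) with $k=k(T)$. Thus $\Psi(k(T),\cdot)$ and $J_*(\cdot\,\rho)$ have the same value and derivative at $T$. This also holds outside the strip, where $k(T)\in\{0,1\}$.

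If $T_k$ is the strip point with coordinate $k$, then

$$\Psi(k,T)-J_*(T\rho)=\int_{T_k}^T\big[\partial_T\Psi(k,T')-\partial_T\Psi(k(T'),T')\big]\,dT'\ge0,$$

with equality for $k=k(T)$. This proves (14) for $T\le2\tau$. For larger $T$ both sides equal $\varepsilon c$, because the left side is nondecreasing in $T$ and at most $\varepsilon c$. ∎

*Proof of part 2 of Theorem 2.1:* Let $(R,K)$ minimize (14) at $H$. The smooth function $R+\log\det(I+HKH^*)$ touches $J_*$ from above there, so their derivatives agree. This gives $I-\mathcal M_*=(I+HKH^*)^{-1}$, and hence $R=R_*(H)$.

Minimizers for the finite schemes accumulate only at minimizers for $\mathcal K$. Their rates therefore converge boundedly to $R_*(H)$. Propositions 6.1 and 5.2 and the converse now give

$$C\ge\mathbb ER_*=\mathcal F(J_*)\ge U\ge C .$$

By (14), $J_*$ is feasible in (1), so it attains the supremum. ∎

## VII. Comparison with Ordered and Single-Layer Codes

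With degraded message sets, all states that decode the same rate face the same residual interference. The optimal $K_*$ instead turns with the eigenvectors of the channel. This leads to part 3 of Theorem 2.1.

*Proposition 7.1:* If $m\ge2$ and $\varepsilon$ is small, then $C_{\rm ord}(P)<C(P)$.

*Proof:* See Appendix D.

We can also compute the gain over the outage approach. Let $R_{\rm out}=\max_RR\,\Pr\{\log\det(I+\varepsilon S)\ge R\}$.

*Proposition 7.2:* As $P\to0$,

$$C(P)=R_{\rm out}+\frac{\tau^4p(\tau)\,\mathbb E[q^2]}{24\beta}\Big(\frac Pt\Big)^3+O(P^4).$$

*Proof:* See Appendix E.

## VIII. Conclusion

For every antenna configuration, the expected capacity of the Rayleigh channel equals the concave program (1) on a nonempty SNR interval. With at least two antennas at each end, reaching it requires decoded message sets that are not nested. The program bounds every cooperation strategy at every SNR. For a fixed transmit array and many colocated users, it is within $O(1/r)$ of the joint decoding capacity.

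We have not estimated $P_0$. For $m\ge2$ we do not claim that (1) is tight above it, since the construction relies on positivity properties proved only for small $\varepsilon$. The exact capacity at higher SNR remains open, as does the exact capacity with finite cooperation links.

## Appendix A: Closed-Form Bounds

Put $\theta(T)=\min\{1+\varepsilon T/m,\ \bar F/(Tp)\}$ and $\kappa(T)=m(\theta-1)^+/T$. Then $\kappa=\varepsilon$ on $[0,T_0]$, and $\kappa$ decreases to $0$ at $\tau$. Define $j_1$ by $j_1(0)=0$ and $j_1'=\kappa/(1+\kappa T/m)$. Differentiation gives

$$R_1=j_1+m\log(1-Tj_1'/m),\qquad R_1'=\frac{-T\kappa'}{1+\kappa T/m}.$$

**Upper bound.** Let $j(T)$ be the restriction of a feasible $\varphi$ to a ray. Then $j'\ge0$, and $j\le m\log(1+\varepsilon T/m)=j_1$ on $[0,T_0]$. By concavity, the integrand of (1) is at most

$$j+m\log(1-Tj'/m)\le R_1+(j-j_1)-\theta T(j-j_1)' .$$

For $T>\tau$ this uses $\theta\le1$ and $j_1'=0$. Against $p$, the last two terms integrate to $\int(p+(\theta Tp)')(j-j_1)\,dT$. The weight vanishes for $T>T_0$, and it is nonnegative for $T<T_0\le d$. So this integral is nonpositive, and $U\le\mathbb ER_1(T)$.

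**Lower bound.** Use the continuous layering of [3] with white layers. The layer with index $T'$ has rate $dR_1(T')$ and residual covariance $\kappa(T')I$. Per unit of covariance, a layer with residual $\kappa I$ supports the rate

$$\sum_i\frac1{\kappa+1/s_i}\ge\frac{\zeta T}{1+\kappa\zeta T/m},$$

by Jensen's inequality. So all layers with $T'<\zeta T$ are decoded successively.

**The gap.** Put $g(a)=\mathbb E[\psi(T)-\psi(e^{-a}T)]$. Since $\zeta$ is independent of $T$, the gap is at most $m\,\mathbb Eg(-\log\zeta)$, which does not depend on $P$. With $x=\tau e^a$, (2) gives

$$g'(a)=\mathbb E\big[(d+1-e^{-a}T)\,1_{T<x}\big]\le1+xp(x)+da .$$

At $a=0$ we have $xp(x)\le1$. Its derivative in $a$ is $(d-x)xp(x)$, which is uniformly $O(d)$ by Stirling's formula. Thus $g(a)\le2a+O(da^2)$. Finally,

$$-\log\zeta\le\zeta^{-1}-1=m^{-2}\sum_{i<j}\frac{(s_i-s_j)^2}{s_is_j}.$$

For fixed $m$ and large $d$, Wishart and inverse Wishart moments give $s_i-s_j=O(\sqrt d)$ and $1/s_i=O(1/d)$ in every fixed moment norm. Hence $\mathbb E\log^2\zeta=O(d^{-2})$, and the gap is $O(1/d)$. ∎

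## Appendix B: The Free Boundary Problem

### 1. The equation on a fixed domain

Choose an orthonormal real basis $E_0=I/\sqrt t,E_1,\dots,E_{2t^2-1}$ of $\mathbb C^{t\times t}$. Take $E_0,\dots,E_D$ Hermitian and the rest anti-Hermitian. Let $\mathsf D_j$ be the derivative along $H\mapsto\frac12HE_j$, that is, along $S\mapsto\frac12(SE_j+E_j^*S)$.

On functions of $\rho$, $\mathsf D_j$ acts as a polynomial vector field $\mathsf X_j$ on $\mathcal A$. These fields come from the action $S\mapsto g^*Sg$ of $GL_t(\mathbb C)$, so their span is closed under brackets. Also $\mathsf X_0=0$, and $\mathsf X_j$ annihilates invariant functions when $j>D$.

For invariant $J_*$ we have $MS=\sum_{j\le D}(\mathsf D_jJ_*)E_j$. Put $A=(I-MS)^{-1}$. Then $V=\sum_{j\le D}\operatorname{tr}(AE_j)\mathsf D_j$, and $\operatorname{div}_\gamma\mathsf D_j=r\operatorname{tr}E_j-\operatorname{tr}(SE_j)$ for $j\le D$. So (8) reads

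$$\Phi:=1+r\operatorname{tr}A-\operatorname{tr}(SA)+\sum_{i,j\le D}\operatorname{tr}(AE_iAE_j)\,\mathsf D_j\mathsf D_iJ_*=0 .\tag{B.1}$$

This expression also makes sense for indefinite $S$.

Put $b_j=\mathsf D_jy$. Differentiating (5) and the relation $y=c-\varepsilon f_k$ gives

$$\mathsf D_iJ_*=\varepsilon kb_i+\varepsilon^2\mathsf X_if,$$

$$\mathsf D_j\mathsf D_iJ_*=\varepsilon k\,\mathsf D_jb_i+\varepsilon^2\mathsf X_j\mathsf X_if-\frac{(b_i+\varepsilon\mathsf X_if_k)(b_j+\varepsilon\mathsf X_jf_k)}{f_{kk}} .$$

Take invariant, compactly supported cutoffs $\chi_1,\chi_2:\mathcal A\to[0,1]$, with $\chi_1=1$ on $\Omega$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. Set

$$\mathsf Z_0=\partial_k,\qquad\mathsf Z_j=\varepsilon\chi_2\mathsf X_j\ \ (j\ge1),\qquad f=-\tfrac12k(1-k)w+g .$$

On $\operatorname{supp}\chi_1$, $\Phi$ is a smooth function of $\varepsilon,c,k,\rho$ and $\mathbf z=(\mathsf Z^\alpha g)_{|\alpha|\le2}$, for $(\varepsilon,c-\tau,\mathbf z)$ near zero. Here $T$ is obtained from $y(T\rho)=c-\varepsilon f_k$.

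Treat $\mathbf z$ as an independent variable. At $\varepsilon=0$ and $c=\tau$,

$$\Phi=\beta+\sum_{j=1}^D\mathsf Z_j^2g-\frac{b_0^2+\sum_{j=1}^D(b_j+\mathsf Z_j\mathsf Z_0g)^2}{w+\mathsf Z_0^2g},\qquad b_j=\tau\operatorname{tr}(\rho E_j).$$

Since $\sum_{j\le D}b_j^2=\beta w$, this vanishes at $\mathbf z=0$. On invariant functions its linear part is

$$L_0=\frac{b_0^2}{w^2}\mathsf Z_0^2+\sum_{j=1}^D\Big(\mathsf Z_j^2-\frac{2b_j}w\mathsf Z_j\mathsf Z_0+\frac{b_j^2}{w^2}\mathsf Z_0^2\Big)+\sum_{j>D}\mathsf Z_j^2 .$$

Its coefficient matrix is positive definite, because $b_0=\tau/\sqrt t>0$. Hence

$$L=\chi_2L_0+(1-\chi_2)\sum_j\mathsf Z_j^2=\sum_{i,j}a^{ij}(\rho)\mathsf Z_i\mathsf Z_j$$

has smooth, uniformly positive definite coefficients on $\mathcal A$. It commutes with conjugation.

### 2. A uniform linear estimate

Let $\|\cdot\|_j$ be the $L^2$ Sobolev norm of order $j$ on $(0,1)\times\mathcal A$. Fix an integer $N'>N+(D+1)/2$, and put $|||g|||=\sum_{|\alpha|\le2}\|\mathsf Z^\alpha g\|_{N'}$.

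*Claim.* For small $\varepsilon$, the problem $Lg=h$ with $g=0$ at $k=0,1$ has a unique solution with $|||g|||$ finite. It satisfies $|||g|||\le C\|h\|_{N'}$, with $C$ independent of $\varepsilon$.

Let $x$ be linear coordinates on $\mathcal A$. For $0<\eta\le\varepsilon$, add the fields $\eta\partial_{x_i}$ to the list of $\mathsf Z_j$, and add their squares to $L$. The operator is now elliptic.

For $j\ge1$, the field $\mathsf Z_j$ commutes with $\mathsf Z_0$, preserves the boundary condition, and has divergence $O(\varepsilon)$. Each bracket $[\mathsf Z_i,\mathsf Z_j]$ is $\varepsilon$ times a combination of the $\mathsf Z_l$ with smooth bounded coefficients. Also $\mathsf Z_la^{ij}=O(\varepsilon)$.

Integration by parts and $\|g\|_0\le\|\mathsf Z_0g\|_0$ give, for small $\varepsilon$,

$$\sum_j\|\mathsf Z_jg\|_0^2\le-C\langle Lg,g\rangle .\tag{B.2}$$

For smooth compactly supported $h$, the Lax–Milgram theorem and elliptic regularity give a solution in all Sobolev spaces. We estimate it uniformly in $\eta$.

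Let $\mathcal E_j=\sum_{|\alpha|\le2,\,|\gamma|=j}\|\mathsf Z^\alpha\partial_x^\gamma g\|_0$. Apply (B.2) to $\mathsf Z_lg$ with $l\ge1$. Commute $L$ with $\mathsf Z_l$, and move $\mathsf Z_l$ off $h$ by parts. This gives

$$\sum_j\|\mathsf Z_j\mathsf Z_lg\|_0^2\le C\|h\|_0\mathcal E_0+C\varepsilon\mathcal E_0^2 .$$

The equation controls the remaining term $\mathsf Z_0^2g$. Hence $\mathcal E_0\le C\|h\|_0$.

Each $[\partial_{x_i},\mathsf Z_l]$ is $\varepsilon$ times a smooth vector field in $x$. For $|\gamma|=j$ we therefore have

$$\|[\partial_x^\gamma,L]g\|_0\le C\varepsilon\mathcal E_j+C\sum_{i<j}\mathcal E_i .$$

Applying the previous bound to $\partial_x^\gamma g$ gives $\mathcal E_j\le C\|h\|_j$ by induction. The same commutation bounds $\partial_x^\gamma\mathsf Z^\alpha g$.

It remains to bound $\partial_k^a\partial_x^\gamma\mathsf Z^\alpha g$ for $a+|\gamma|\le N'$. We use induction on $a$.

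- If $|\alpha|\le1$, absorb one $\partial_k$ into $\mathsf Z^\alpha$.
- If $\mathsf Z^\alpha=\mathsf Z_l\mathsf Z_j$ with $l\ge1$, write $\partial_k\mathsf Z_l\mathsf Z_j=\mathsf Z_l(\mathsf Z_0\mathsf Z_j)$ and count $\mathsf Z_l$ as an $x$-derivative.
- If $\mathsf Z^\alpha=\mathsf Z_0^2$, use the equation.

A weak limit as $\eta\to0$, followed by approximation of $h$, gives existence and the bound. Inequality (B.2) gives uniqueness. In particular, invariant data have invariant solutions.

### 3. The nonlinear problem

On invariant functions vanishing at $k=0,1$, consider the map

$$g\mapsto-L^{-1}\big[\chi_1(\Phi-Lg)\big].$$

The bracket is a smooth function of $(\varepsilon,c,k,\rho,\mathbf z)$. At $\varepsilon=0$, $c=\tau$ it vanishes to second order in $\mathbf z$. The Sobolev space of order $N'$ is an algebra and is stable under smooth composition.

By the claim, the image has norm $O(\varepsilon+|c-\tau|+|||g|||^2)$, and the map has local Lipschitz constant $O(\varepsilon+|c-\tau|+|||g|||)$. It is therefore a contraction on a small ball. Its fixed point is continuous in $c$, solves (B.1) on $\Omega$, and has norm $O(\varepsilon+|c-\tau|)$.

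Finally, $T_+=c+O(\varepsilon)$ uniformly for $c$ near $\tau$. By (2), the left side of (9) changes sign on an interval $|c-\tau|\le C'\varepsilon$. Choose $c$ at a zero. Sobolev embedding gives (7). ∎

## Appendix C: Beamformers from Plane Waves

We need to extend given first-order data off a hypersurface, using functions whose gradients point along positive definite matrices. Solutions of a wave equation with a narrow cone of normals have this form.

For Hermitian $\Gamma$, let $x\in\mathbb R^D$ be its traceless part, and put $\theta=(\operatorname{tr}\Gamma-\tau)/\delta$. On $|x|\le\tau$, $|\theta|\le1$, we seek

$$G_k(\Gamma)=\varepsilon(1-k)c+\varepsilon k\operatorname{tr}\Gamma-\varepsilon^2k(1-k)\,u_k(\theta,x).\tag{C.1}$$

For fixed $k$, the matrices $\Gamma_*(k,\rho)$ with $\rho\in\Omega$ form a hypersurface $\Sigma_k$. Over $|x|\le2\tau$ it is a graph $\theta=\theta_k(x)=O(\delta)$. The points with $\rho\succeq0$ have $|x|<\tau$.

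Since $dJ_*=\operatorname{tr}(M\,dS)$ and $M=(I+K_*S)^{-1}K_*$, we have $dR_*=-\operatorname{tr}(\Gamma_*dK_*)$. Thus

$$d\big(R_*+\operatorname{tr}(K_*\Gamma_*)\big)=\operatorname{tr}(K_*\,d\Gamma_*).$$

So matching the value in (c) along $\Sigma_k$ also matches the tangential derivatives. It suffices to match the value and the $\theta$-derivative.

By (10) and (11), the required Cauchy data on $\Sigma_k$ are

$$u_k=\kappa_0\big(|x|^2+\tau^2/t\big)+O(\varepsilon),\qquad\partial_\theta u_k=-\frac{\delta\operatorname{tr}(K_*-\varepsilon kI)}{t\,\varepsilon^2k(1-k)}=O(\delta),$$

where $\kappa_0=(\beta+1)/(2\beta)$. Division by $k(1-k)$ costs one derivative, because the numerators vanish at both endpoints. These estimates, and the one for $\theta_k$, hold in $C^{N-3}$ jointly in $(k,x)$.

The function $u^0=\kappa_0(|x|^2+D\theta^2+\tau^2/t)$ solves the wave equation $\partial_\theta^2u=\Delta_xu$. Its Cauchy data on $\Sigma_k$ differ from the required data by $O(\delta)$. Multiply this difference, and also $\theta_k$, by a cutoff equal to $1$ on $|x|\le\tau$ and supported in $|x|<2\tau$. Let $u_k^1$ solve the wave equation with the resulting data on the resulting graph.

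After the substitution $\theta\mapsto\theta-\theta_k(x)$, the equation is strictly hyperbolic, with coefficients within $O(\delta)$ of constants. Apply the standard energy estimates to it and to its $k$-derivative. They show that $u^1_k$ and $\partial_ku^1_k$ are continuous in $k$, compactly supported in $x$, and $O(\delta)$ in $C^{D+5}$ on $|\theta|\le1$, provided $N$ is large enough. This fixes $N$.

Fourier transformation in $x$ gives

$$u_k^1=\operatorname{Re}\int e^{i(\eta\cdot x+|\eta|\theta)}\Big(\hat u_k^1(0,\eta)-\frac{i\,\partial_\theta\hat u_k^1(0,\eta)}{|\eta|}\Big)\frac{d\eta}{(2\pi)^D}.$$

The singularity at zero is integrable, since $D\ge3$. In polar coordinates this is an average over $\omega$ of functions of $\omega\cdot x+\theta$. These functions and their $k$-derivatives are $O(\delta)$ in $C^2$. Also

$$u^0=\kappa_0\tau^2/t+\kappa_0D\int(\omega\cdot x+\theta)^2d\omega .$$

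Hence $u_k=u^0+u_k^1$ has the form

$$u_k=\int h_{k,\omega}(\omega\cdot x+\theta)\,d\omega,\qquad h_{k,\omega}''=2\kappa_0D+O(\delta)>0 .$$

On $|x|\le\tau$, $|\theta|\le1$, Taylor's formula about $-\tau-1$ expresses $u_k$ as an affine function of $(\theta,x)$ plus $\int h''_{k,\omega}(z)(\omega\cdot x+\theta-z)^+dv$. The affine coefficients and their $k$-derivatives are bounded. Finally,

$$(\omega\cdot x+\theta-z)^+=\delta^{-1}\big[\operatorname{tr}(B_v\Gamma)-\min\{\xi_v,\operatorname{tr}(B_v\Gamma)\}\big].$$

Substituting into (C.1) gives (12), with

$$\sigma(k,v)=\varepsilon^{3/2}k(1-k)\,h''_{k,\omega}(z),$$

and (a)–(c) follow. Formula (12) then defines $G_k$ for all $\Gamma$. ∎

## Appendix D: Degraded Message Sets Are Suboptimal

Suppose $C_{\rm ord}=C$. A diagonal argument gives a reliable sequence of prefix codes whose average rates converge to $C$. By Propositions 4.1 and 5.2, along a subsequence $J_n\to J_*$ and $\limsup R_n\le R_*$. Since the means converge and (4) gives domination, we may also assume $R_n\to R_*$ almost everywhere.

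Let $W^\circ$ be the prefix of rate $\varepsilon c/2$. Pass to a subsequence along which $I(X;Y|W^\circ)/n$ converges to a Lipschitz function $J^\circ(S)$. Almost every state with $R_*>\varepsilon c/2$ decodes $W^\circ$. By continuity,

$$J^\circ=J_*-\varepsilon c/2\quad\text{on the closure of }\{H:R_*>\varepsilon c/2\}.\tag{D.1}$$

Let $K_\theta$ be the limit of the time-averaged error covariance of $X$ given $W^\circ$ and an observation with $S=\theta I$. We take these limits along one subsequence for all $\theta=1,\frac12,\frac13,\dots$. As $\theta\downarrow0$, $K_\theta$ increases to a matrix $K^\circ$.

The chain rule and the Gaussian entropy bound give $J^\circ(S)\le\theta P+\log\det(I+K_\theta S)$. Letting $\theta\downarrow0$ gives the first inequality below. The second follows from the I-MMSE relation:

$$J^\circ(S)\le\log\det(I+K^\circ S),\qquad J^\circ(S)\ge\operatorname{tr}(K_\theta S)\ \text{ if }S\preceq\theta I .\tag{D.2}$$

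Fix $H$ with $R_*(H)=\varepsilon c/2$. Every ray contains such a point, and there $k=\frac12+O(\varepsilon)$. Put

$$\Lambda=I+HK_*H^*,\qquad\Lambda^\circ=I+HK^\circ H^*,\qquad H_\eta=(I+\eta\Lambda)^{-1/2}H .$$

By Costa's inequality,

$$E(\eta)=\det(I+\eta\Lambda)^{1/r}e^{J^\circ(H_\eta)/r}$$

is concave on an interval $(-\eta_0,\infty)$ with $\eta_0>0$.

At $\eta=0$, the path $H_\eta$ has velocity $-V$. By (11) and $y=c-\varepsilon f_k$, we have $V\cdot\nabla R_*=\tau^2/w+O(\varepsilon)>0$. So (D.1) applies for small $\eta\le0$. Since $\Lambda=(I-\mathcal M_*)^{-1}$, it gives

$$E(0)=E'(0-)=(\det\Lambda)^{1/r}.$$

Concavity yields $E(\eta)\le(1+\eta)E(0)$ for $\eta>0$. As $\eta\to\infty$, this says

$$J^\circ(H_\eta)\le\log\frac{\det((1+\eta)\Lambda)}{\det(I+\eta\Lambda)}=\frac{r-\operatorname{tr}\Lambda^{-1}}\eta+O(\eta^{-2}).$$

The second inequality in (D.2) now gives $\operatorname{tr}(\Lambda^{-1}\Lambda^\circ)\le r$. The first, applied at $H$, gives $\det(\Lambda^{-1}\Lambda^\circ)\ge1$. The arithmetic-geometric mean inequality forces $\Lambda^\circ=\Lambda$.

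Thus $HK_*H^*=HK^\circ H^*$ on the whole level set. Multiplying $H$ on the right by a unitary matrix preserves the level set and the left side. Averaging over such matrices gives

$$HK_*H^*=(\operatorname{tr}K^\circ/t)\,HH^* .$$

So the compression of $K_*$ to the range of $S$ is a multiple of the identity. But (7) and (10) give

$$K_*=(\text{scalar})\,I-\varepsilon^2k(1-k)(1+1/\beta)\,\tau\rho+O(\varepsilon^3).$$

Since $m\ge2$, we may take $\rho$ with nonzero eigenvalues $\frac23$ and $\frac13$. For small $\varepsilon$ this is a contradiction. ∎

## Appendix E: The Layering Gain

By (2) and (9), $\mathbb ET_+=\tau+O(\varepsilon^2)$. By (7), $T_+=c+\frac\varepsilon2(1+\beta)w+O(\varepsilon^2)$. Hence

$$c=\tau-\tfrac\varepsilon2(1+\beta)\,\mathbb Ew+O(\varepsilon^2).$$

Next,

$$a\Pr\{y\ge a\}=a\bar F(a)-\tfrac\varepsilon2a^3p(a)\,\mathbb Eq+O(\varepsilon^2),$$

smoothly in $a$ near $\tau$. Its maximizer tends to the nondegenerate maximizer $\tau$ of $a\bar F(a)$. Differentiation shows that it has the same first-order expansion as $c$. Therefore $\varepsilon c\Pr\{y\ge c\}=R_{\rm out}+O(\varepsilon^4)$.

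We now average (11). We have $\int_0^1f_k\,dk=0$, $\int_0^1f_k^2\,dk=w^2/12+O(\varepsilon)$ and $\tau p'(\tau)=(\beta-2)p(\tau)$. Thus

$$\mathbb E[1-k\,|\,\rho]=\int_0^1\Pr\{y\ge c-\varepsilon f_k(k',\rho)\,|\,\rho\}\,dk'=\Pr\{y\ge c\,|\,\rho\}-\frac{\varepsilon^2(\beta-2)p(\tau)w^2}{24\tau}+O(\varepsilon^3).$$

In the strip, $k$ has conditional density $\varepsilon wp(\tau)+O(\varepsilon^2)$. So the second term of (11) contributes $\varepsilon^3(\beta-1)p(\tau)w^2/12+O(\varepsilon^4)$, and the remainder contributes $O(\varepsilon^4)$. Adding the terms gives

$$C=\mathbb ER_*=R_{\rm out}+\frac{\varepsilon^3\beta\,p(\tau)\,\mathbb E[w^2]}{24}+O(\varepsilon^4).$$

Substituting $w=\tau^2q/\beta$ completes the proof. ∎
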